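\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb R}
\def\O{\Omega}
\def\e{\varepsilon}
\def\n{\nabla}
\def\Per{\operatorname{Per}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Maximizing the total population size in a hostile environment:\\ a sharp transition from fragmentation to concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We maximize the total population size for the steady diffusive logistic equation over growth rates $m$ with prescribed mean and $-\gamma\le m\le1$. For $\gamma=0$, maximizers are known to fragment when the diffusion rate $\mu$ tends to zero. We prove that this behaviour is reversed at a critical mortality $\gamma_n$, which depends only on the dimension $n$. Below $\gamma_n$, the total variation of maximizers is at least of order $\mu^{-1/2}$. Above $\gamma_n$, maximizers converge to solutions of the relative isoperimetric problem, and we obtain a two-term expansion of the optimal value. The thresholds satisfy $\frac12=\gamma_1<\gamma_2\le\gamma_3\le\dots$ and $\sup_n\gamma_n<1$. On an interval, we solve the problem for every diffusion rate and every amount of resources when $\gamma\ge\frac12$: a single patch at an endpoint is optimal. This fails for every $\gamma<\frac12$.
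\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivations and state of the art}
Let $\O\subset\R^n$ be a bounded connected domain with a $C^2$ boundary, or an orthotope. The equilibrium density of a species with diffusion rate $\mu>0$ and growth rate $m\in L^\infty(\O)$ is the largest nonnegative solution $\theta$ of
\begin{equation}\tag{LDE}\label{LDE}
\mu\Delta\theta+\theta(m-\theta)=0\ \text{ in }\O,\qquad \partial_\nu\theta=0\ \text{ on }\partial\O .
\end{equation}
Lou \cite{Lou08} asked which $m$ maximizes $\int_\O\theta$ under pointwise bounds and a constraint on $\int_\O m$. The main qualitative issue is whether resources should be concentrated in one large patch or fragmented into many small ones.

For the survival of the species, concentration is favourable \cite{BHR,LY}. For the population size, the problem has been studied in the class $0\le m\le\kappa$, where the answer depends on $\mu$. Mazari, Nadin and Privat \cite{MNP20} proved that, on an interval, a single crenel is optimal for large $\mu$ and is beaten by a double crenel for some smaller $\mu$. The total variation of maximizers blows up as $\mu\to0$ \cite{MRB,HK}, at least like $\mu^{-1/2}$ \cite{MNP22}. Maximizers are bang-bang for all $\mu$ \cite{MNP22}, and their free boundary is studied in \cite{FMP}. On an interval, the small diffusivity regime is examined in \cite{Nadin}, and Heo and Lee \cite{HL} proved that the crenel is optimal for fixed $\mu$ and a sufficiently small amount of resources. These works have led to the view that slow dispersal calls for fragmented resources.

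The constraint $m\ge0$ means that there is no net mortality between the patches at low density. In the theory of survival one usually allows a hostile region, with $-1\le m\le\kappa$. This class is proposed for the population size in the concluding section of \cite{MNP20}, which also lists the behaviour of maximizers as $\mu\to0$ as an open problem. We are not aware of any result on that limit for sign-changing weights. Both positive and negative effects of fragmentation have been observed numerically in a related harvesting model \cite{RC}.

We show that fragmentation occurs only when the environment is mildly hostile. Beyond a sharp threshold, the population size behaves like a perimeter, and resources concentrate.

\subsection{Main results}
After dividing $m$, $\theta$ and $\mu$ by $\kappa$, we may assume that $-\gamma\le m\le1$ with $\gamma>0$. The class $-1\le m\le\kappa$ corresponds to $\gamma=1/\kappa$. We write
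$$m=(1+\gamma)\rho-\gamma,\qquad 0\le\rho\le1,$$
so that $\rho=\chi_A$ describes a favourable set $A$ in a hostile environment. We denote the solution of \eqref{LDE} by $\theta_\rho$ and set $\mathcal F_\mu(\rho)=\fint_\O\theta_\rho$. Prescribing the mean of $m$ amounts to prescribing that of $\rho$.

\begin{quote}
\textbf{Optimal design problem.} \emph{Given $\gamma>0$, $\mu>0$ and $V\in(0,1)$, solve}
\begin{equation}\tag{$\mathcal P_\mu$}\label{P}
M_\mu=\max\Big\{\mathcal F_\mu(\rho):\ 0\le\rho\le1,\ \fint_\O\rho=V\Big\}.
\end{equation}
\end{quote}

\subsubsection{A sharp transition occurs in every dimension}
We define the critical mortality by
$$\gamma_n=\inf\Big\{\gamma>0:\ \int_Q\theta_\rho\le\int_Q\rho\ \text{ for every orthotope }Q\subset\R^n,\text{ every }\mu\text{ and every }\rho\Big\},$$
where \eqref{LDE} is posed in $Q$. The isoperimetric profile of $\O$ is
$$I_\O(V)=\min\{\Per(A;\O):\ A\subset\O,\ |A|=V|\O|\}.$$

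\begin{theorem}\label{T1}
Let $n\ge1$ and $V\in(0,1)$, and let $\rho_\mu$ be any solution of \eqref{P}.
\begin{enumerate}
\item[(i)] If $\gamma<\gamma_n$, then $\liminf_{\mu\to0}M_\mu>V$, and there is $c>0$ such that $|D\rho_\mu|(\O)\ge c/\sqrt\mu$ for small $\mu$.
\item[(ii)] If $\gamma>\gamma_n$, there is $\sigma_n(\gamma)>0$, independent of $\O$ and $V$, such that
$$M_\mu=V-\sigma_n(\gamma)\frac{I_\O(V)}{|\O|}\sqrt\mu+o(\sqrt\mu)\qquad\text{as }\mu\to0 .$$
Along any sequence $\mu\to0$, a subsequence of $\rho_\mu$ converges in $L^1(\O)$ to $\chi_A$, where $|A|=V|\O|$ and $\Per(A;\O)=I_\O(V)$.
\end{enumerate}
\end{theorem}

Part (ii) is a $\Gamma$-convergence statement in the spirit of Modica's theorem \cite{Modica}. The usual proofs do not apply directly: the state does not minimize the criterion, the density $\rho-\theta_\rho$ has no sign, and \eqref{LDE} degenerates near extinction. Our main tool is an $L^1$ stability estimate that is uniform in the domain and in $\mu$ (Lemma \ref{stab}).

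\subsubsection{In dimension one, concentration holds for all diffusivities}
\begin{theorem}\label{T2}
Let $\O=(0,1)$, $V\in(0,1)$ and $\tilde\rho=\chi_{(1-V,1)}$.
\begin{enumerate}
\item[(i)] If $\gamma\ge\frac12$, then $\tilde\rho$ solves \eqref{P} for every $\mu>0$. If $M_\mu>0$, the only solutions are $\tilde\rho$ and $\tilde\rho(1-\cdot)$.
\item[(ii)] If $\gamma<\frac12$, then $\tilde\rho$ does not solve \eqref{P} for small $\mu$.
\end{enumerate}
Moreover, for every $\gamma>0$, one has $\mathcal F_\mu(\tilde\rho)=V-\sigma_1(\gamma)\sqrt\mu+o(\sqrt\mu)$ as $\mu\to0$, where
\begin{equation}\label{sigma1}
\sigma_1(\gamma)=3(1+\sqrt\gamma)-3\Big(1+\gamma+2\sqrt{\tfrac{1+\gamma}3}\Big)^{1/2}.
\end{equation}
\end{theorem}

Note that $\sigma_1(\gamma)$ has the sign of $\gamma-\frac12$, and that $M_\mu>0$ for all $\mu$ if $\int_\O m>0$. In the class $-1\le m\le\kappa$, the one-dimensional fragmentation result of \cite{MNP20} therefore carries over if and only if $\kappa>2$.

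\subsubsection{The threshold depends on the dimension}
\begin{theorem}\label{T3}
One has $\ \frac12=\gamma_1<\gamma_2\le\gamma_3\le\dots\le1-\frac1{118}$.
\end{theorem}

Thus the symmetric class $-1\le m\le1$ is in the concentration regime in every dimension. For $\frac12<\gamma<\gamma_2$, one patch is optimal on an interval for every $\mu$, whereas maximizers fragment in every planar domain as $\mu\to0$.

\subsection{Tools and notations}
We write $\e=\sqrt\mu$. For a bounded Lipschitz domain $U$, with $\theta=\theta_\rho$ computed in $U$, we set
$$D_\e(\rho;U)=\int_U(\rho-\theta),\qquad E_\e(\rho;U)=\int_U|\rho-\theta| .$$
Problem \eqref{P} consists in minimizing the deficit $D_\e(\cdot\,;\O)$.

\paragraph{The logistic equation.} The following facts are classical \cite{BHR,CC}. One has $0\le\theta\le1$. The solution is positive if the principal eigenvalue $\lambda_1$ of $\mu\Delta+m$ is positive, and it vanishes otherwise. It is nondecreasing in $m$, hence nonincreasing in $\gamma$ for fixed $\rho$. It depends continuously on $m$ for the weak-$*$ topology, so that \eqref{P} has a solution. Finally,
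\begin{equation}\label{form}
\e^2\int_U|\n w|^2+\int_U(\theta-m)w^2\ge0\qquad\text{for all }w\in H^1(U).
\end{equation}
We often write the equation as
\begin{equation}\label{eq2}
-\e^2\Delta\theta+\gamma\theta(1-\theta)=(1+\gamma)\theta(\rho-\theta).
\end{equation}

\paragraph{Elliptic estimates.} For $\e\le1$, the $W^{2,p}$ estimates at scale $\e$ give $\e|\n\theta|\le C$ in $\O$. Given a bounded vector field $g$, let $h\in H^1(U)$ solve
\begin{equation}\label{h}
\e^2\int_U\n h\cdot\n\varphi+\int_Uh\varphi=\e\int_Ug\cdot\n\varphi\qquad\text{for all }\varphi\in H^1(U).
\end{equation}
If $U$ is an orthotope, then $\|h\|_p\le C(n)\|g\|_p$ for $p=1,\infty$. This follows by reflection, since the fundamental solution of $1-\Delta$ has an integrable gradient. If $U=\O$ and $\e\le1$, De Giorgi's local bound at scale $\e$ gives $\|h\|_\infty\le C(\O)\|g\|_\infty$. By duality, every $l\in H^2(\O)$ with $\partial_\nu l=0$ satisfies
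\begin{equation}\label{L1}
\e\|\n l\|_1\le C(\O)\big(\e^2\|\Delta l\|_1+\|l\|_1\big).
\end{equation}

\paragraph{Approximate subsolutions.} Let $f\ge0$ be a measure on $\overline U$ given by bounded densities in $U$ and on $\partial U$, and let $|f|$ be its mass. We call $u\in H^1(U)$ a \emph{subsolution with error $f$} if $|u|\le2$ and
$$\e^2\int_U\n u\cdot\n\varphi\le\int_Uu(m-u)\varphi+\int\varphi\,df\qquad\text{for all bounded }0\le\varphi\in H^1(U).$$
We refer to \cite{AFP} for sets of finite perimeter.

\section{Proofs of the main results}
\subsection{Stability and coercivity estimates}
\begin{lemma}\label{energy}
For $\e\le1$, one has $\int_\O\big(\theta(1-\theta)+\e|\n\theta|\big)\le CE_\e(\rho;\O)$, with $C=C(\O,\gamma)$.
\end{lemma}
\begin{proof}
Integrating \eqref{eq2} bounds $\int\theta(1-\theta)$, and then $\e^2\int|\Delta\theta|$, by $CE_\e$. Testing \eqref{eq2} with $\theta$ bounds $\e^2\int|\n\theta|^2$ by $CE_\e$. Let $K$ be smooth, with $K=0$ on $[0,\frac13]$ and $K=1$ on $[\frac23,1]$, and let $l=\theta-K(\theta)$. Then
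$$\e|\n K(\theta)|+|l|+\e^2|\Delta l|\le C\big(\theta(1-\theta)+\e^2|\n\theta|^2+\e^2|\Delta\theta|\big),$$
and \eqref{L1} concludes the proof.
\end{proof}

\begin{lemma}\label{stab}
If $u$ is a subsolution with error $f$ in $U$, then for all $\delta\in(0,1)$,
$$\int_U(u-\theta_\rho)_+\le\delta\int_U|\rho-u|+C\delta^{-2}|f| ,$$
where $C$ depends only on $\gamma$.
\end{lemma}
\begin{proof}
Set $\theta=\theta_\rho$ and $w=(u-\theta)_+\le2$. For bounded $\varphi\ge0$,
$$\e^2\int\n(u-\theta)\cdot\n\varphi+\int(u+\theta-m)(u-\theta)\varphi\le\int\varphi\,df .$$
Take $\varphi=w$. By \eqref{form}, and since $u\ge w$ on $\{w>0\}$, we get $\int w^3\le2|f|$.

Next take $\varphi=\min(w/t,1)$ and let $t\to0$. This gives $\int(u+\theta-m)w\le|f|$. On $\{w>0\}$,
$$u+\theta-m\ge\theta+\gamma(1-\theta)-(1+\gamma)(\rho-\theta)\ge\min(1,\gamma)-(1+\gamma)(|\rho-u|+w).$$
Hence $\min(1,\gamma)\int w\le|f|+(1+\gamma)\int(|\rho-u|+w)w$. For $t\in(0,1)$, distinguishing $w\le t$ from $w>t$ gives
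$$(|\rho-u|+w)w\le t|\rho-u|+tw+4t^{-2}w^3 .$$
It remains to choose $t=c(\gamma)\delta$ with $c(\gamma)$ small.
\end{proof}

\begin{lemma}\label{box}
Let $\gamma>\gamma_n$. There are $c_1,C>0$ such that, for every orthotope $Q$, every $\e$ and every subsolution $u$ with error $f$ in $Q$,
$$\int_Q(\rho-u)\ge c_1\int_Q|\rho-u|-C|f| .$$
\end{lemma}
\begin{proof}
Fix $\gamma'\in(\gamma_n,\gamma)$. Let $m'=m+(\gamma-\gamma')(1-\rho)$ and $\theta'\ge\theta$ be the weight and the solution associated with $\rho$ and $\gamma'$. By monotonicity in $\gamma$ and the definition of $\gamma_n$, we have $\int\theta'\le\int\rho$. Integrating both equations, we obtain
$$(\gamma-\gamma')\int(1-\rho)\theta=\int(\theta'+\theta-m')(\theta'-\theta)\le(2+\gamma')D_\e(\rho;Q).$$
Since $|\rho-\theta|\le\rho-\theta+2(1-\rho)\theta$, it follows that $D_\e\ge c_0E_\e$ for some $c_0\in(0,1]$. By the triangle inequality,
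$$\int(\rho-u)\ge c_0\int|\rho-u|-2\int(u-\theta)_+ .$$
We conclude by Lemma \ref{stab} with $\delta=c_0/4$.
\end{proof}

\begin{lemma}\label{meas}
Let $\gamma>\gamma_n$, $\e_k\to0$ and $\theta_k=\theta_{\rho_k}$. Let $t_k>0$ satisfy $E_{\e_k}(\rho_k;\O)\le Ct_k$. Then every weak-$*$ limit $\nu$ on $\overline\O$ of the measures
$$t_k^{-1}\big(\rho_k-\theta_k-c_1|\rho_k-\theta_k|\big)\,dx$$
is nonnegative. Consequently, for small $\e$ and all $\rho$,
\begin{equation}\label{coer}
D_\e(\rho;\O)\ge\tfrac12c_1E_\e(\rho;\O).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{energy}, we may assume that $t_k^{-1}(|\rho_k-\theta_k|+\e_k|\n\theta_k|)\,dx$ converges to a finite measure $\lambda$ on $\overline\O$.

\emph{Interior points.} Let $Q\Subset\O$ be an open cube, and let $Q_s$, $\frac12<s<1$, be its concentric dilates. In $Q_s$, the function $\theta_k$ is a subsolution with error $f_{k,s}=\e_k^2|\n\theta_k|\,\mathcal H^{n-1}|_{\partial Q_s}$. Moreover, $\int|f_{k,s}|\,ds\le C\e_kt_k$. By Fatou's lemma, almost every $s$ satisfies
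\begin{equation}\label{slice}
\liminf_k|f_{k,s}|/t_k=0\qquad\text{and}\qquad\lambda(\partial Q_s)=0 .
\end{equation}
For such $s$, Lemma \ref{box} gives $\nu(Q_s)\ge0$. Letting $s\uparrow1$, we get $\nu(Q)\ge0$. Using a dyadic grid with $\lambda$-negligible faces, we deduce that $\nu\ge0$ in $\O$. If $\O$ is an orthotope, the same argument applies up to the boundary.

\emph{Boundary points.} Let $\eta>0$ be small. Near a point of $\partial\O$, flatten the boundary by a volume-preserving map $(y',y_n)\mapsto(y',y_n+\psi(y'))$ with $|\n\psi|\le\eta$. In these coordinates, $\Delta$ becomes $\operatorname{div}(\mathsf A\n\cdot)$ with $|\mathsf A-I|\le C\eta$, and the conormal derivative vanishes on $\{y_n=0\}$.

On a box $Q=Q'\times(0,\tau)$, let $h$ solve \eqref{h} with $g=\e_k(I-\mathsf A)\n\theta_k$. Then
$$\|h\|_\infty\le C\eta,\qquad\|h\|_1\le C\eta\int_Q\e_k|\n\theta_k| .$$
The function $\theta_k-h$ is a subsolution for the flat Laplacian. Its error is $C|h|\,dy$ plus a flux, bounded by $C\e_k^2|\n\theta_k|$, on the faces not contained in $\{y_n=0\}$. We apply Lemma \ref{box}, and dispose of the flux as in \eqref{slice} by dilating about the centre of $Q'\times\{0\}$. This gives
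$$(\nu+C\eta\lambda)\big(Q'\times[0,\tau)\big)\ge0,$$
with $C$ independent of $\eta$. Letting $\tau\to0$ and using a grid as above, we obtain $\nu+C\eta\lambda\ge0$ on $\partial\O$. Since $\eta$ is arbitrary, $\nu\ge0$.

If \eqref{coer} failed along a sequence $\e_k\to0$, the choice $t_k=E_{\e_k}(\rho_k;\O)$ would give $\nu(\overline\O)\le-c_1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\subsubsection{Fragmentation below the threshold}
Let $\gamma<\gamma_n$. There are an orthotope $Q$, $\e_0>0$ and $\rho_0$ with $D_{\e_0}(\rho_0;Q)<0$. As in \cite{MNP20,MRB}, we extend $\rho_0$ and its state $\theta_0$ by reflection to periodic functions. The mean of $\rho_0-\theta_0$ is a negative number $-c$.

Fix a cube $B\Subset\O$ with $|B|<\min(V,1-V)|\O|$. In $B$, set $(\rho,u)(x)=(\rho_0,\theta_0)(\e_0x/\e)$. In $\O\setminus B$, set $\rho=u=\chi_{\{x_1<t\}}$, with $t$ chosen so that $\fint\rho=V$. Multiply $u$ by a cutoff at scale $\e$ that vanishes near $\partial B\cup\{x_1=t\}$. We obtain a subsolution with error of mass $O(\e)$. By Lemma \ref{stab},
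$$D_\e(\rho;\O)\le-c|B|+\delta|\O|+O(\delta^{-2}\e).$$
Choosing $\delta$ small proves that $\liminf M_\mu>V$.

Now let $\rho\in BV(\O)$, and set $\vartheta=\gamma/(2+\gamma)$ and $\psi=1/\max(m,\vartheta)$. For $\theta\ge0$,
$$\theta-\psi\theta(\theta-m)\le\frac{(1+\psi m)_+^2}{4\psi}\le\rho .$$
Indeed, the middle term equals $m$ if $m\ge\vartheta$ and vanishes if $m\le-\vartheta$. If $|m|\le\vartheta$, it is at most $\vartheta$, and $\vartheta\le\rho$. Therefore
$$-D_\e(\rho;\O)\le\e^2\int_\O\psi\Delta\theta\le\e^2\|\n\theta\|_\infty|D\psi|(\O)\le C\e|D\rho|(\O).$$
Applied to $\rho_\mu$, this completes the proof of (i).

\subsubsection{Concentration above the threshold}
For $n=1$, part (ii) follows from Theorem \ref{T2} and the equality $\gamma_1=\frac12$. Both are proved in Section \ref{s1D} without using (ii). Assume now that $n\ge2$ and $\gamma>\gamma_n$. Let $Q=(-\frac12,\frac12)^n$ and $H=\chi_{\{x_n>0\}}$, and define
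$$\sigma=\sigma_n(\gamma)=\inf\Big\{\liminf_k\e_k^{-1}D_{\e_k}(\rho_k;Q):\ \e_k\to0,\ \rho_k\to H\text{ in }L^1(Q)\Big\}.$$
Lemma \ref{stab}, applied to $\rho=H$ and a smoothing of $H$ at scale $\e$, shows that $\sigma<\infty$.

\paragraph{Step 1: compactness.} Suppose that $D_{\e_k}(\rho_k;\O)\le C\e_k$. By \eqref{coer} and Lemma \ref{energy},
$$\int_\O|\rho_k-\theta_k|+\int_\O\theta_k(1-\theta_k)\le C\e_k,\qquad\int_\O|\n\theta_k|\le C\e_k^{-1}D_{\e_k}(\rho_k;\O).$$
Along a subsequence, $\rho_k$ and $\theta_k$ therefore converge in $L^1$ to $\chi_A$, where $A$ has finite perimeter in $\O$. The same estimates in $Q$ show that $\sigma>0$.

\paragraph{Step 2: lower bound.} We use the blow-up method of Fonseca and M\"uller \cite{FM}. Let $\nu$ be a weak-$*$ limit of $\e_k^{-1}(\rho_k-\theta_k)\,dx$. By Lemma \ref{meas}, $\nu\ge0$ on $\overline\O$.

For $x_0\in\O$ in the reduced boundary $\partial^*A$, let $Q_r$ be a cube of centre $x_0$ and side $r$, with one axis along the inner normal to $A$. For $\mathcal H^{n-1}$-almost every such $x_0$, the following holds as $r\to0$. The rescaled functions $\chi_A$ converge to $H$, and $r^{1-n}\nu(Q_r)$ converges to the density $d(x_0)$ of $\nu$ with respect to $\mathcal H^{n-1}|_{\partial^*A}$.

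Choose radii $r\to0$ for which \eqref{slice} holds with $t_k=\e_k$. Lemma \ref{stab} in $Q_r$, with $u=\theta_k$, gives
$$D_{\e_k}(\rho_k;Q_r)\le\int_{Q_r}(\rho_k-\theta_k)+C\delta\e_k+C\delta^{-2}|f_{k,r}| .$$
As $\delta$ is arbitrary, $\liminf_k\e_k^{-1}D_{\e_k}(\rho_k;Q_r)\le\nu(Q_r)$. Rescaling $Q_r$ to $Q$ replaces $\e_k$ by $\e_k/r$ and multiplies $\e_k^{-1}D_{\e_k}$ by $r^{1-n}$. A diagonal argument yields $d(x_0)\ge\sigma$. Hence
\begin{equation}\label{liminf}
\liminf_k\e_k^{-1}D_{\e_k}(\rho_k;\O)\ge\sigma\Per(A;\O).
\end{equation}

\paragraph{Step 3: an almost optimal flat interface.} Let $\eta>0$ be small. Choose $\e_0\le\eta$ and $\rho_0$ such that
$$\|\rho_0-H\|_1\le\eta,\qquad D_{\e_0}(\rho_0;Q)\le(\sigma+\eta)\e_0 ,$$
and let $\theta_0$ be the state. By Lemmas \ref{energy} and \ref{box}, we have $E_{\e_0}(\rho_0;Q)\le C\e_0$, and the function
$$\omega=|\rho_0-H|+|\theta_0-H|+\e_0|\n\theta_0|$$
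satisfies $\int_Q\omega\le C\eta$. Thus each of the sets $Q\cap\{\pm x_n>\frac14\}$ contains a horizontal strip of width $\e_0$ on which $\int\omega\le C\eta\e_0$.

Let $\zeta(x_n)$ be a cutoff at scale $\e_0$, equal to $1$ between the two strips and to $0$ beyond them. Set $u_0=H+\zeta(\theta_0-H)$. Let $\bar\rho$ equal $H$ beyond the strips and $\rho_0$ elsewhere. The residual of $u_0$ in the equation associated with $\bar\rho$ vanishes outside the strips, and is bounded by $C\omega$ inside them.

Each strip contains a horizontal section on which $\e_0^2\int|\n\theta_0|\le C\eta\e_0$. By Lemma \ref{box}, the integral of $\rho_0-\theta_0$ over the part of $Q$ beyond such a section is at least $-C\eta\e_0$. Therefore $u_0$ is a subsolution for $\bar\rho$, with an error $f_0$, and
\begin{equation}\label{cell}
\int_Q(\bar\rho-u_0)\le(\sigma+C\eta)\e_0,\qquad\int_Q|\bar\rho-u_0|\le C\e_0,\qquad|f_0|\le C\eta\e_0 .
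\end{equation}

\paragraph{Step 4: upper bound.} There is a polyhedral set $A'$ such that
$$|A'\cap\O|=V|\O|,\qquad\mathcal H^{n-1}(\partial A'\cap\partial\O)=0,\qquad\Per(A';\O)\le I_\O(V)+\eta .$$
This follows from the polyhedral approximation of an isoperimetric set \cite{Baldo}. The volume is adjusted by adding or removing a small cube around a point of density $0$ or $1$ of that set.

Extend $(\bar\rho,u_0)$ by reflection in the first $n-1$ variables, dilate it by $r=\e/\e_0$, and place it along each facet of $A'$. Elsewhere, set $\rho=u=\chi_{A'}$. For a large constant $K$, the slabs around different facets are disjoint outside the $Kr$-neighbourhood of the $(n-2)$-dimensional faces. In this neighbourhood we set $\rho=0$, and we multiply $u$ by a cutoff at scale $r$ that vanishes there.

The region affected by this cutoff has volume $O(r^2)$, and the residual is bounded in it. Since $\mathcal H^{n-1}(\partial A'\cap\partial\O)=0$, the cells meeting $\partial\O$ have total volume $o(\e)$, and the flux $\e^2\int_{\partial\O}|\n u|$ is $o(\e)$. Summing \eqref{cell} over the remaining cells gives, for fixed $\eta$ and $\e\to0$,
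$$\int_\O(\rho-u)\le(\sigma I_\O(V)+C\eta)\e+o(\e),\qquad\int_\O|\rho-u|\le C\e+o(\e),\qquad|f|\le C\eta\e+o(\e).$$

We have $\int\rho=V|\O|+O(\e)$. To restore the constraint, insert a cube of side $O(\e^{1/n})$ of the opposite phase in a region where $\rho=u$ is constant, and smooth $u$ at scale $\e$. As $n\ge2$, this changes the three quantities above by $o(\e)$. Lemma \ref{stab} with $\delta=\eta^{1/3}$ now gives
$$\limsup_{\e\to0}\e^{-1}D_\e(\rho_\mu;\O)\le\sigma I_\O(V)+C\eta^{1/3}.$$
Letting $\eta\to0$ and using Step 1 and \eqref{liminf}, we obtain (ii). \qed

\subsection{Proof of Theorem \ref{T2}}\label{s1D}
We rescale so that $\mu=1$ and the interval has length $L$. To a control $\rho$ with positive state $\theta$ we associate
$$a=\int(1-\rho),\qquad b=\int\rho,\qquad P=\int\theta,\qquad G=\int(\theta'/\theta)^2 .$$
Dividing the equation by $\theta$, as in \cite{Lou06}, gives $P=b-\gamma a+G$.

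We compare $\theta$ with the monotone solution that has the same range, and then deform the latter into the solution for the crenel. Phase-plane bounds on monotone pieces were used for $\gamma=0$ in \cite{BHL,HL}. The term ``block'' comes from \cite{HL}.

\paragraph{Step 1: blocks.} For $0<\alpha<\beta\le1$, define $s_{\alpha,\beta}\ge0$ on $[\alpha,\beta]$ by
$$s_{\alpha,\beta}(\theta)^2=\min\big\{\tfrac23\theta^3+\gamma\theta^2-X,\ \tfrac23\theta^3-\theta^2+Y\big\},\qquad X=\gamma\alpha^2+\tfrac23\alpha^3,\quad Y=\beta^2-\tfrac23\beta^3 .$$
The two expressions cross at the point $\xi\in(\alpha,\beta)$ given by $(1+\gamma)\xi^2=X+Y$. The increasing solution of $\theta'=s_{\alpha,\beta}(\theta)$ with $\theta(0)=\xi$ solves \eqref{LDE} on an interval $(-a,b)$, with $\rho=\chi_{(0,b)}$. We call it the \emph{block} $[\alpha,\beta]$, and we order blocks by inclusion. Unless stated otherwise, $\beta<1$, so that $b<\infty$.

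Conversely, a positive solution for $\chi_{(0,b)}$ on $(-a,b)$ is convex and then concave, so it is a block. Blocks are thus in bijection with the open set of \emph{viable} pairs $(a,b)$, those for which $a,b>0$ and $\lambda_1>0$.

By the implicit function theorem, the state is differentiable in $(a,b)$. The functions $y_a=\partial_a\log\theta$ and $y_b=\partial_b\log\theta$ solve $(\theta^2y')'=\theta^3y$, with
$$y_a'(-a)=\gamma+\alpha,\quad y_a'(b)=0,\qquad y_b'(-a)=0,\quad y_b'(b)=1-\beta .$$
Hence $y_a<0<y_b$, and $y_a',y_b'>0$ in $(-a,b)$. No nontrivial combination of $y_a$ and $y_b$ vanishes at both ends, so the bijection above is a diffeomorphism. We have $G_a=2\int(\theta'/\theta)y_a'>0$, likewise $G_b>0$, and $P_a=\alpha+\int\theta y_a$. Thus
\begin{equation}\label{signs}
-\gamma<P_a<\alpha,\qquad P_b>1,\qquad\beta_b>0 .
\end{equation}

The deficit of a block is
$$\mathcal D(\alpha,\beta)=b-P=\int_0^b(1-\theta)-\int_{-a}^0\theta .$$
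We have $\theta\le2e^{-\sqrt\gamma|x|}$ for $x<0$, and $1-\theta\le2e^{-\sqrt\xi x}$ for $x>0$. Hence $\mathcal D$ extends continuously to $0\le\alpha<\beta\le1$. It tends to $0$ as $\alpha\uparrow\beta$.

The limiting block $[0,1]$ is a heteroclinic solution $\Theta$, with $\Theta(0)=\xi_*=(3+3\gamma)^{-1/2}$. Let $\chi=\chi_{\{x>0\}}$. For $x<0$, put $g=\sqrt\gamma$ and $t=\sqrt{\gamma+2\Theta/3}$. For $x>0$, put $g=1$ and $t=\sqrt{(1+2\Theta)/3}$. On both half-lines,
\begin{equation}\label{tsub}
|\chi-\Theta|=\tfrac32|t^2-g^2|,\qquad\Theta'=t|\chi-\Theta|,\qquad|\chi-\Theta|\,dx=3\,dt .
\end{equation}
With $t_\pm=t(0^\pm)$, we obtain $\mathcal D(0,1)=3(1-t_+)-3(t_--\sqrt\gamma)$. The continuity of $\Theta'$ gives $t_++t_-=t_+/\xi_*$. It follows that $\mathcal D(0,1)=\sigma_1(\gamma)$, as defined in \eqref{sigma1}.

Every block satisfies $a^2\le2/(\gamma\alpha)$ and $b\le\pi/(2\sqrt{1-\beta})$, and $(a,b)$ is viable when $b$ is large. Thus $(\alpha,\beta)\to(0,1)$ when $a,b\to\infty$. This proves the expansion of $\mathcal F_\mu(\tilde\rho)$.

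If $\gamma<\frac12$, then $\sigma_1(\gamma)<0$, so that $\gamma_1\ge\frac12$. Theorem \ref{T1}(i) then proves Theorem \ref{T2}(ii).

\paragraph{Step 2: variations with $\beta$ fixed.} Fix $\beta\le1$, and write $s=s_{\alpha,\beta}(\xi)$ and $v=s/\xi$. Let $\partial$ denote differentiation along the family of blocks $[\alpha,\beta]$, normalized by $\partial\xi=-s$. Then $\alpha$ decreases, $\partial b=1$, $\partial X=-2(1+\gamma)\xi s$ and $\partial s=\xi(1-\xi)$.

Set $N(\theta)=\theta(\gamma+\theta)$. For a smooth function $f$, put $w_f=-(f/N)'$. On $(-a,0)$ we have $\theta''=N(\theta)$, so that
$$\int_{-a}^0f(\theta)\,dx=\frac{f(\xi)s}{N(\xi)}+\int_\alpha^\xi w_f\,s_{\alpha,\beta}\,d\theta .$$
Differentiating with respect to $X$ and $\xi$, we find
\begin{equation}\label{U}
\partial\int_{-a}^0f(\theta)\,dx=(1+\gamma)U[f]-f(\xi),\qquad U[f]:=\frac{f(\xi)}{\gamma+\xi}+\xi s\int_{-a}^0w_f(\theta)\,dx .
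\end{equation}
The integral of $f(\theta)$ over the whole block therefore has derivative $(1+\gamma)U[f]$. In particular,
$$r:=\partial(a+b)=(1+\gamma)U[1]>1 .$$

We apply \eqref{U} once more, to $w=w_f$. Put $\tilde w=-(w/N)'$ and $\Xi=\xi s\int_{-a}^0w$. Then
\begin{equation}\label{dU}
\frac{\partial U[f]}v=\Xi\Big(\frac{1-\xi}{v^2}-1+M\Big)+\frac{(1+\gamma)\xi^2w(\xi)-f(\xi)}{\gamma+\xi},\qquad M=(1+\gamma)\xi^2\,\frac{\int_{-a}^0\tilde w}{\int_{-a}^0w}.
\end{equation}

If instead $\alpha$ is fixed and $\beta$ increases, the switching point moves forward along a fixed solution of $\theta''=N(\theta)$. Denoting the derivative along this solution by a prime, we have
\begin{equation}\label{Ux}
\Big(\frac{U[f]}{\xi s}\Big)'=-\frac{f(\xi)}{s^2},\qquad(\xi s)'=s^2+\xi N(\xi).
\end{equation}

\begin{lemma}\label{r}
The function $r$ is strictly increasing with respect to inclusion of blocks.
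\end{lemma}
\begin{proof}
For $f=1$, the function $w=(\gamma+2\theta)/N^2$ is positive and decreasing, and $(1+\gamma)\xi^2w(\xi)\ge1$. Also $\tilde w\ge w^2\ge w(\xi)w$ on $[\alpha,\xi]$, so that $M\ge1$. Hence $\partial r>0$ by \eqref{dU}. By \eqref{Ux} and the bound $U[1]\ge1/(\gamma+\xi)$, we also have $U[1]'\ge s/N(\xi)>0$.
\end{proof}

The next lemma is the key computation. For $d\in[0,1]$ and $q\ge1$, consider $S=P+\gamma d\,a-q\,b$. Its derivative is
\begin{equation}\label{dS}
\partial S=(1+\gamma)U[f]-\gamma d-q,\qquad f(\theta)=\theta+\gamma d .
\end{equation}
When $\beta=1$, we take \eqref{dS} as the definition of $\partial S$. For $d=0$ and $q=1$, it equals $-\partial\mathcal D$.

\begin{lemma}\label{key}
Let $\gamma>0$ and $\beta\le1$. If $\partial S=0$ at a block, then $\partial^2S>0$ at that block.
\end{lemma}
\begin{proof}
Here $w=w_1+w_2$, with $w_1=d/\theta^2$ and $w_2=(1-d)/(\gamma+\theta)^2$. Moreover,
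$$\tilde w=w_1\frac{3\gamma+4\theta}{N^2}+w_2\frac{\gamma+4\theta}{N^2},$$
and both fractions are decreasing in $\theta$. Since $q\ge1$, the equation $\partial S=0$ implies
\begin{equation}\label{Xi}
\Xi\ge(1-d)\frac{\gamma(1-\xi)}{(1+\gamma)(\gamma+\xi)} .
\end{equation}
The last term of \eqref{dU} equals
$$\frac{d(1-\xi)}{\gamma+\xi}+(1-d)\frac{\xi^2(1-\xi)}{(\gamma+\xi)^3}-(1-d)\frac{\gamma\xi}{(\gamma+\xi)^2}.$$
By \eqref{Xi}, it is at least $-\Xi\,\frac{(1+\gamma)\xi}{(1-\xi)(\gamma+\xi)}$. Since $Y\le\frac13$, we also have
\begin{equation}\label{sb}
\xi^2v^2\le\tfrac13(1-\xi)^2(1+2\xi).
\end{equation}
Inserting these two bounds in \eqref{dU}, we obtain
$$\frac{\partial U[f]}{v\,\Xi}\ge M-1-\frac\xi{\gamma+\xi}-\frac\xi{1+2\xi}.$$
We show that the right-hand side is positive. Note that $\xi/(1+2\xi)<\frac13$, and that
\begin{equation}\label{M}
M\ge\frac{(1+\gamma)(\gamma+4\xi)}{(\gamma+\xi)^2}\ge1+\frac\xi{\gamma+\xi}+\frac{1+\xi}{\gamma+\xi}.
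\end{equation}
If $\gamma\le5$, this suffices, because $(1+\xi)(1+2\xi)-\xi(5+\xi)=(1-\xi)^2>0$.

Let $\gamma>5$. If $\int w_1\ge\frac15\int w$, the first bound in \eqref{M} improves by $\frac{2\gamma(1+\gamma)}{5(\gamma+\xi)^2}\ge\frac13$, which again suffices.

Otherwise $d<1$ and $\frac45\Xi\le\xi s\int w_2\le(1-d)\xi^2va/\gamma^2$. By \eqref{Xi} and \eqref{sb}, and since $(1-\xi)(1+2\xi)\le\frac98$,
$$\frac av\ge\frac45\cdot\frac{\gamma^3}{(1+\gamma)^2}\cdot\frac83>1 .$$
From $\theta''\ge\gamma\theta$ on $(-a,0)$, we get
$$v\ge\sqrt\gamma\tanh(\sqrt\gamma a),\qquad\frac{\theta(x)}\xi\le\frac{\cosh(\sqrt\gamma(x+a))}{\cosh(\sqrt\gamma a)} .$$
If $\sqrt\gamma a\le2$, the first inequality gives $v>2a$, a contradiction. Hence $\sqrt\gamma a>2$, and the mean of $\xi^2/\theta^2$ on $(-a,0)$ exceeds $\sinh(4)/4>6$. Now $(1+\gamma)\tilde w\ge w_2/\theta^2$, and both $w_2$ and $\theta^{-2}$ are decreasing in $x$. Chebyshev's inequality gives $M\ge\frac45\cdot6$, which concludes the proof.
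\end{proof}

\paragraph{Step 3: a tangent inequality.} From now on, $\gamma\ge\frac12$. This assumption is used only through $\sigma_1(\gamma)\ge0$.

\begin{lemma}\label{tangent}
Every block has positive deficit. Moreover, let $z'$ be a block, and let $(k_a,k_b)=(P_a,P_b)(z')$. Then $S:=P-k_aa-k_bb$ is negative on every block contained in $z'$.
\end{lemma}
\begin{proof}
By Lemma \ref{key} with $d=0$ and $q=1$, the function $\mathcal D(\cdot,1)$ has no local minimum in $(0,1)$. Its limits at the endpoints are $\sigma_1(\gamma)\ge0$ and $0$, so it is positive.

Take any block, and let $b\to\infty$ with $a$ fixed. The deficit decreases by \eqref{signs}. Moreover $\beta\to1$, and $\alpha$ increases to some $\alpha_\infty$. We have $\alpha_\infty<1$, because $\alpha(1+\gamma a^2/2)\le1$. The deficit of the initial block thus exceeds $\mathcal D(\alpha_\infty,1)>0$.

If $k_a\ge0$, then $S\le-\mathcal D<0$, since $k_b>1$. Otherwise $k_a=-\gamma d$ with $d\in(0,1)$, and $S$ is as in \eqref{dS} with $q=k_b$. Put $\lambda=(k_b-k_a)/(1+\gamma)$ and
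\begin{equation}\label{c}
c(\theta)=\lambda(\gamma+\theta)-\theta+k_a=\frac{(k_a+\gamma)(1-\theta)+(k_b-1)(\gamma+\theta)}{1+\gamma}.
\end{equation}
Both are positive by \eqref{signs}. By \eqref{Ux},
$$\Big(\frac{\partial S}{(1+\gamma)\xi s}\Big)'=\Big(\frac{U[f]-\lambda}{\xi s}\Big)'=\frac\lambda{\xi^2}+\frac{c(\xi)}{s^2}>0 .$$
Write $z'=[\alpha',\beta']$. Since $\partial S=0$ at $z'$, we have $\partial S\le0$ at $[\alpha',\beta]$ for all $\beta\in(\alpha',\beta']$. By Lemma \ref{key}, $\partial S$ can only cross zero upwards as $\alpha$ decreases. Hence $\partial S<0$ at $[\alpha,\beta]$ for $\alpha'<\alpha<\beta$. As $S\to0$ when $\alpha\uparrow\beta$, the claim follows.
\end{proof}

\paragraph{Step 4: comparison with the block of the same range.} Let $\rho$ be admissible, with positive state $\theta$. If $\theta$ is constant, then $P=b-\gamma a>0$. In that case the crenel is viable and strictly better, since it has $G>0$.

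Assume that $\theta$ has range $z_0=[\alpha_0,\beta_0]$ with $\alpha_0<\beta_0$, and that $\rho$ is neither of the two optimal crenels claimed in the theorem. Then $\beta_0<1$. Write $\{\theta'\ne0\}$ as a disjoint union of intervals $I_j$, with closed ranges $z_j$. By Sard's lemma, the $z_j$ cover almost all of $z_0$.

Since $\theta(\theta-1)\le\theta''\le\theta(\theta+\gamma)$ and $\theta'$ vanishes at both ends of $I_j$, we have
$$|\theta'|\le s_{z_j}(\theta)\le s_{z_0}(\theta)\qquad\text{on }I_j .$$
Let $L_0$ and $P_0$ be the length and the population of the block $z_0$, and set $\ell=L-L_0$ and $\Pi=\int\theta-P_0$. Using $\theta$ as the variable of integration, we get
\begin{equation}\label{rest}
\ell>0,\qquad\Pi\le\beta_0\ell .
\end{equation}
Indeed, $\ell=0$ would force $\theta$ to be the block $z_0$ or its reflection. The second inequality says that $\int(\beta_0-\theta)\,dx$ is at least its value on the block $z_0$.

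\begin{lemma}\label{env}
Let $\lambda>0$, let $c$ be continuous and positive on $z_0$, and let $S=\lambda G-\int c(\theta)\,dx$. If $S<0$ on every block contained in $z_0$, then $S(\theta)<S(z_0)$.
\end{lemma}
\begin{proof}
On a monotone piece, $S=\int\Lambda(\theta,|\theta'|)\,d\theta$, where
$$\Lambda(\theta,s)=\lambda s/\theta^2-c(\theta)/s$$
is increasing in $s$. Hence $S(\theta)\le\sum_jS(z_j)\le\sum_{j\le J}S(z_j)$ for every $J$.

If two ranges $z$ and $\hat z$ intersect, then $\min(s_z,s_{\hat z})=s_{z\cap\hat z}$ on $z\cap\hat z$, and $s_z,s_{\hat z}\le s_{z\cup\hat z}$. Therefore
$$S(z)+S(\hat z)\le S(z\cup\hat z)+S(z\cap\hat z)\le S(z\cup\hat z),$$
where $S=0$ on a single point. Merging overlapping ranges, we find
$$\sum_{j\le J}S(z_j)\le\int_{z_1\cup\dots\cup z_J}\Lambda(\theta,s_{z_0}(\theta))\,d\theta .$$
Letting $J\to\infty$ gives $S(\theta)\le S(z_0)$.

The ratio $S/(a+b)$ is negative on the blocks contained in $z_0$. It extends continuously to $\alpha=\beta$, with value $-c(\alpha)$. The hypotheses therefore remain true with $c-\eta$ in place of $c$, for some small $\eta>0$. This gives $S(\theta)\le S(z_0)-\eta\ell$.
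\end{proof}

\paragraph{Step 5: conclusion.} Let $Z=(a,b)$ be the totals of $\rho$, and let $Z_0$ be those of the block $z_0$. Put $R=Z-Z_0=(R_a,R_b)$ and $Z_t=Z_0+tR$ for $t\in[0,1]$. Both components of $Z_t$ are positive, and $R_a+R_b=\ell$. We must show that $Z$ is viable and that $P(Z)-P_0>\Pi$.

\emph{Claim: $Z_t$ is viable and $\beta(Z_t)>\beta_0$ for $t\in(0,1]$.} Suppose that $Z_t$ is viable with $\beta(Z_t)=\beta_0$. Its block $z'$ has length at least $L_0$, so it contains $z_0$, because $r>0$. Let $r'=r(z')$, and consider
$$S=(1+\gamma)\Big(\frac{a+b}{r'}-b\Big)=G-\int\Big(\theta+\gamma-\frac{1+\gamma}{r'}\Big)dx .$$
By Lemma \ref{r}, we have $r'>(1+\gamma)/(\gamma+\alpha_0)$, which is the limit of $r$ on $[\alpha_0,\beta]$ as $\beta\downarrow\alpha_0$. So the last integrand is positive on $z_0$. Integrating $\partial b=\partial(a+b)/r$ from a block of zero length, and using Lemma \ref{r} again, we see that $S<0$ on the blocks contained in $z_0$.

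Lemma \ref{env} now gives $r'R_b>\ell$. Since $\beta_a(r'-1)+\beta_b=0$ at $z'$,
$$\frac d{dt}\beta(Z_t)=\beta_b\,\frac{r'R_b-\ell}{r'-1}>0 .$$
Thus $\beta(Z_t)$ leaves $\beta_0$ upwards and cannot return to it. In particular the state cannot vanish, and the claim is proved.

Let $t_0$ be the last time in $[0,1]$ at which $\alpha(Z_t)\ge\alpha_0$. We first show that
\begin{equation}\label{first}
P(Z_{t_0})-P_0>t_0\Pi\qquad\text{if }t_0>0 .
\end{equation}
For a block, let $T(\alpha,\beta)=\int(\beta_0-\theta)\,dx$. Along the family $\beta=\beta_0$, the variation $y=\partial\log\theta$ vanishes at $b$ and has $y'(b)>0$. So $y<0$ in $(-a,b)$, and
$$\partial T=(\beta_0-\alpha)(r-1)-\int\theta y>0 .$$
Let $[\alpha',\beta']$ be the block of $Z_{t_0}$. If $\alpha'<\beta_0$, then $s_{\alpha',\beta'}\ge s_{\alpha',\beta_0}$, whence
$$T(\alpha',\beta')<T(\alpha',\beta_0)\le T(\alpha_0,\beta_0).$$
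If $\alpha'\ge\beta_0$, then $T(\alpha',\beta')<0<T(\alpha_0,\beta_0)$. In both cases $P(Z_{t_0})-P_0>\beta_0t_0\ell$, and \eqref{first} follows from \eqref{rest}.

For $t>t_0$, the block of $Z_t$ contains $z_0$. Let $(k_a,k_b)=\n P(Z_t)$, and define $\lambda$ and $c$ as in \eqref{c}. They are positive by \eqref{signs}, whatever the sign of $k_a$. From $P=b-\gamma a+G$, we get
$$P-k_aa-k_bb=\lambda G-\int c(\theta)\,dx .$$
Lemmas \ref{tangent} and \ref{env} then give $\Pi<\n P(Z_t)\cdot R$. Integrating over $(t_0,1)$ and using \eqref{first}, we obtain $P(Z)-P_0>\Pi$. This proves Theorem \ref{T2}(i).

Finally, the deficit of a crenel is positive, by Lemma \ref{tangent} if it is viable and trivially otherwise. Hence $D_\e\ge0$ on every interval when $\gamma\ge\frac12$, and $\gamma_1=\frac12$. \qed

\subsection{Proof of Theorem \ref{T3}}
We have just proved that $\gamma_1=\frac12$. Adding a variable on which $\rho$ does not depend shows that $\gamma_n\le\gamma_{n+1}$. In what follows, we rescale so that $\mu=1$.

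\paragraph{Step 1: a bound independent of the dimension.} Let $\gamma\in[\frac12,1]$. By reflection, we may work on a torus. Set
$$q=\theta(1-\theta),\qquad h=\rho(1-\theta)^2+(1-\rho)\theta^2,\qquad\mathcal N=\int h .$$
Subtracting $\int\theta(m-\theta)=0$ from the deficit gives
\begin{equation}\label{DH}
D_1(\rho)=\mathcal N-(1-\gamma)\int(1-\rho)\theta .
\end{equation}
We have $q^2\le h$ and $(\rho-\theta)^2\le h$, so that $\|\Delta\theta\|_2\le3\sqrt{\mathcal N}$ by \eqref{eq2}. On a torus, $\|D^2\theta\|_2=\|\Delta\theta\|_2$. Hence
$$\int|\n\theta|^4=-\int\theta\big(|\n\theta|^2\Delta\theta+2D^2\theta(\n\theta,\n\theta)\big)\le9\sqrt{\mathcal N}\,\|\n\theta\|_4^2 .$$
The derivative of $q(1-2\theta)$ with respect to $\theta$ is $1-6q$. Therefore
$$\int|\n\theta|^2=6\int q|\n\theta|^2-\int q(1-2\theta)\Delta\theta\le57\mathcal N .$$
Testing the equation with $\theta$ and with $1-\theta$ gives
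\begin{align*}
\int\theta q&=\int|\n\theta|^2+(1+\gamma)\int(1-\rho)\theta^2\le59\mathcal N,\\
\gamma\int(1-\theta)q&=\int|\n\theta|^2+(1+\gamma)\int q(\rho-\theta)\le59\mathcal N .
\end{align*}
Thus $(1+\gamma)\int(1-\rho)\theta=\int q\le177\mathcal N$, and $\int(1-\rho)\theta\le118\mathcal N$. By \eqref{DH}, the deficit is nonnegative for $\gamma=1-\frac1{118}$.

\paragraph{Step 2: curvature raises the threshold.} Let $n=2$ and $\gamma=\frac12$, so that $\int_\R(\Theta-\chi)=0$. The operator $\mathcal L=-\partial_x^2+2\Theta-m$ on $\R$ is positive definite. Indeed, $\mathcal L\Theta=\Theta^2>0$, and the potential tends to $\frac12$ and $1$ at $-\infty$ and $+\infty$. Let
$$\Theta_1=\mathcal L^{-1}\Theta',\qquad\Theta_2=\mathcal L^{-1}e^{-|x|/2}.$$
These functions and their first derivatives are $O(e^{-|x|/2})$. We prove in Appendix \ref{app} that
$$\mathcal K:=\int_\R\Theta_1+\int_\R x(\Theta-\chi)\ne0 .$$

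For large $R$, let $k=\pm1/R$ have the sign of $\mathcal K$. On the square $(-2R,2R)^2$, define the coordinate $x$ by requiring that the distance to the origin be $R(1+kx)$. Take $\rho=\chi(x)$ and
$$u=\Theta+k\Theta_1-Kk^2\Theta_2 .$$
On radial functions, $\Delta=\partial_x^2+\frac k{1+kx}\partial_x$. For $|x|\le R/2$, we obtain
$$-\Delta u-u(m-u)\le k^2e^{-|x|/2}\big(-K+C(1+K|k|)^2\big),$$
with $C$ independent of $K$ and $R$. This is negative if $K$, and then $R$, are large enough.

We join $u$ to $\chi$ by a cutoff in $R/4\le|x|\le R/2$. The resulting error has exponentially small mass. Lemma \ref{stab} with $\delta=R^{-2}$ gives $\int(u-\theta_\rho)_+=o(1)$. The area element is $2\pi R(1+kx)\,dx$, so that
$$\int(\theta_\rho-\rho)\ge\int(u-\rho)-o(1)=2\pi|\mathcal K|-o(1)>0 .$$
By continuity, the deficit of this $\rho$ remains negative for $\gamma$ slightly larger than $\frac12$. Hence $\gamma_2>\frac12$. \qed

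\section{Conclusion and further comments}
\subsection{About the 1D case}
The number $\sigma_1(\gamma)$ is the population lost at one flat edge of a patch, in units of $\sqrt\mu$. It compares the depletion inside the patch with the overflow into the hostile region. Theorem \ref{T2} shows that the sign of this single number decides whether one patch is optimal for all diffusivities. At $\gamma=\frac12$ an isolated edge costs nothing, and yet the two crenels remain the only maximizers.

In the plane, the same criterion is not sufficient. At $\gamma=\frac12$, curved edges produce a gain, as shown in the proof of Theorem \ref{T3}.

\subsection{Comments and open issues}
Theorem \ref{T1}(ii) identifies the limiting shapes whenever the isoperimetric problem is solved. In a square, they are quarter discs at a corner for $V<1/\pi$, strips along a side for $1/\pi<V<1-1/\pi$, and complements of quarter discs for $V>1-1/\pi$.

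The following questions are not settled here.
\begin{itemize}
\item For $n\ge2$, we do not know the value of $\gamma_n$, nor the behaviour of maximizers at $\gamma=\gamma_n$. The upper bound in Theorem \ref{T3} has not been optimized.
\item Taking $\rho_k=H$ in the definition gives $\sigma_n(\gamma)\le\sigma_1(\gamma)$. Equality would mean that corrugating an interface brings no gain, and we have not proved it.
\item The convergence in Theorem \ref{T1}(ii) holds in $L^1$. It does not exclude satellite patches of vanishing volume when $n\ge2$.
\item For $\gamma<\gamma_n$, we do not describe the fine structure of maximizers.
\end{itemize}

\appendix
\section{The curvature coefficient does not vanish}\label{app}
Let $\gamma=\frac12$, and let $p$ be the bounded solution of $\mathcal Lp=1$, so that $\int\Theta_1=\int p\Theta'$. On each half-line, $\mathcal L\Theta'=0$. Using the limits at $\pm\infty$, we obtain
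$$p'\Theta'-p\Theta''=\chi-\Theta .$$
Comparing both sides at $0^\pm$ gives $p(0)=1/((1+\gamma)\xi_*)$.

Let $J(x)$ be the integral of $\Theta'^2$ over $(-\infty,x)$ if $x<0$, and over $(x,\infty)$ if $x>0$. Since $(p/\Theta')'=(\chi-\Theta)/\Theta'^2$, an integration by parts yields
$$\int_\R p\Theta'=\frac{p(0)}{\Theta'(0)}\big(J(0^-)+J(0^+)\big)+\int_\R\frac{|\chi-\Theta|J}{\Theta'^2}\,dx .$$
In the variable $t$ of \eqref{tsub}, we have on each half-line
$$J=\tfrac3{10}(t-g)^2(3t^3+6gt^2+4g^2t+2g^3),\qquad\frac{|\chi-\Theta|J}{\Theta'^2}\,dx=\frac25\Big(\frac{2g}{t^2}+\frac g{(t+g)^2}+\frac3{t+g}\Big)dt .$$
By Fubini's theorem, each half-line contributes $-6\int dt/(t+g)$ to $\int x(\Theta-\chi)$. The variable $t$ ranges over $(\sqrt\gamma,t_-)$ and $(t_+,1)$ respectively. Therefore
$$\mathcal K=\mathcal A-\frac{24}5\log\frac{t_-+\sqrt\gamma}{\sqrt\gamma\,(1+t_+)},$$
where $\mathcal A$ is an algebraic number. The argument of the logarithm is algebraic and larger than $1$. By the Hermite--Lindemann theorem, its logarithm is transcendental. Hence $\mathcal K\ne0$.

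\end{document}
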